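\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\Sym{\operatorname{Sym}}
\def\eps{\varepsilon}

\title[Symmetric Power $L$-values of a Fixed Form]{On the Size and Distribution of the Symmetric Power $L$-values of a Fixed Modular Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic newform with trivial character and without complex multiplication. We study $L(1,\Sym^k f)$ as $k\to\infty$. We find its exponential rate of growth, which is an explicit sum over the supersingular primes of $f$. In particular, for a non-CM elliptic curve over $\Q$ these values grow exponentially along even $k$ and decay exponentially along odd $k$, and Lehmer's conjecture on $\tau(n)$ is equivalent to $L(1,\Sym^k\Delta)=e^{o(k)}$. We also show that the quotients $L(1,\Sym^k f)/L(1,\Sym^{k-2}f)$ have an explicit limiting distribution. These results are unconditional. For elliptic curves, under the Generalised Riemann Hypothesis, we obtain the limiting distribution of the values themselves once the exponential factor is removed.
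\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a normalised newform of even weight $\kappa\ge 2$, level $N$ and trivial character, without complex multiplication, and let $a_n$ be its Fourier coefficients. By Deligne's theorem, for every prime $p\nmid N$ we have
$$
a_p=2p^{(\kappa-1)/2}\cos\theta_p,\qquad \theta_p\in[0,\pi].
$$
We put $z_p=e^{i\theta_p}$ and consider the symmetric power $L$-functions
$$
L(s,\Sym^k f)=\prod_{p\nmid N}\prod_{j=0}^k\left(1-z_p^{k-2j}p^{-s}\right)^{-1},\qquad \Re s>1 .
$$
J.~Newton and J.~A.~Thorne~\cite{NT} have shown that all symmetric powers of $f$ are automorphic. In particular,
$$
L_k=L(1,\Sym^k f),\qquad k=1,2,\ldots,
$$
is a well-defined sequence of positive numbers. We omit the Euler factors at $p\mid N$. For squarefree $N$ they equal $(1\pm p^{-1-k/2})^{-1}$ at $s=1$, so restoring them changes none of our results.

Much is known about these values when $k$ is fixed and $f$ varies. Their complex moments have been computed by J.~Cogdell and P.~Michel~\cite{CM}. For their distribution and extreme values see~\cite{Lam,LMMU,LRW,Xiao}. K.~Matsumoto and Y.~Umegaki~\cite{MU} have studied quotients of two symmetric power $L$-functions in the same setting. In these works the answer is given by a random Euler product in which the angles $\theta_p$ are the random variables.

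Much less is known when $f$ is fixed and $k$ varies. General bounds at $s=1$, such as those of X.~Li~\cite{Li}, contain constants which depend on the degree. The uniform prime number theorem of J.~Thorner~\cite{Th} allows one to truncate the Euler product, and a trivial estimate of the remaining factors gives $\log L_k=O(k\log k)$. For numerical work with small $k$ see~\cite{MW}. We are not aware of any earlier asymptotic formula or limit law for this sequence.

Here we show that $\log L_k$ is, up to $o(k)$, a linear function of $k$ on each parity class. The two slopes depend only on the supersingular primes of $f$, although these have density zero. We then study the finer behaviour of $L_k$, which is governed by the multiples of the remaining angles. For the quotients $L_k/L_{k-2}$ we obtain an unconditional limit law. For $L_k$ itself we obtain one only for elliptic curves and only under the Generalised Riemann Hypothesis; see Section~\ref{sec:limits} for the obstacle.

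The limit laws rest on the linear independence of the angles, which we prove with $p$-adic valuations. O.~Ahmadi and I.~E.~Shparlinski~\cite{AS} use valuations and equidistribution in this way for the angles of one curve over a finite field. For elliptic curves over one finite field see also M.~Spie\ss~\cite{Sp}. In our case there are infinitely many angles, and most of the work is to control the large primes uniformly in $k$.

The letter $p$ always denotes a prime not dividing $N$, and series over $p$ are summed in increasing order. Constants implied by `$O$', `$\ll$' and `$\asymp$' are allowed to depend on $f$.

\section{Main Results}

\subsection{Frobenius Angles}

We call $p$ \emph{supersingular} if $\theta_p/\pi\in\Q$, and we denote the set of such primes by $\cS$. For an elliptic curve this is the usual notion. For $p\in\cS$ let $n_p$ be the least positive integer with $n_p\theta_p\in\pi\Z$, and let $\sigma_p=\cos(n_p\theta_p)=\pm1$. We define
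\begin{equation}\label{eq:beta}
\beta_k=-\sum_{p\in\cS}\frac1{n_p}\log\left(1-\frac{\sigma_p^k}{p^{n_p}}\right).
\end{equation}
This series converges absolutely, see~\eqref{eq:S} below, and depends only on the parity of $k$.

By Lemma~\ref{lem:angles} there is an integer $M\ge1$ with $z_p^M=1$ for all $p\in\cS$. Let $r$ be uniformly distributed on $\Z/M\Z$ and put $X_p=z_p^r$ for $p\in\cS$. For $p\notin\cS$ let $X_p$ be uniformly distributed on the unit circle, independently of each other and of $r$.

\subsection{Size of the Values}

\begin{theorem}\label{thm:size}
For $k\ge16$ we have
$$
\log L_k=(k+1)\beta_k+O\left(\frac{k\log\log k}{\sqrt{\log k}}\right).
$$
\end{theorem}

\begin{cor}\label{cor:size}
\emph{(i)} If $f$ corresponds to an elliptic curve over $\Q$, then $L_k^{1/k}$ tends to a limit greater than $1$ along even $k$, and to a limit in $(0,1)$ along odd $k$.

\emph{(ii)} The Ramanujan function $\tau(n)$ never vanishes if and only if $L(1,\Sym^k\Delta)^{1/k}\to1$ as $k\to\infty$.
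\end{cor}

For example, for an elliptic curve with $2,3\notin\cS$ the two limits are
$$
\prod_{a_p=0}\left(1-p^{-2}\right)^{-1/2}\qquad\text{and}\qquad\prod_{a_p=0}\left(1+p^{-2}\right)^{-1/2}.
$$

\subsection{Distribution of the Values}

We say that a real sequence $(x_k)$ is \emph{distributed as} a random variable $Z$ if the uniform measure on its first $K$ terms tends weakly to the law of $Z$ as $K\to\infty$. We call $Z$ \emph{regular} if its law has an infinitely differentiable density and its support is $\R$.

\begin{theorem}\label{thm:ratio}
The series
$$
Z=-2\sum_p\log\left|1-X_p/p\right|
$$
converges almost surely, $Z$ is regular, and the sequence $\log(L_k/L_{k-2})$, $k\ge3$, is distributed as $Z$. Furthermore, as $K\to\infty$,
\begin{equation}\label{eq:large}
\max_{3\le k\le K}\frac{L_k}{L_{k-2}}\ge(1+o(1))\left(e^{\gamma}\frac{\varphi(N)}{N}\log\log K\right)^2,
\end{equation}
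where $\gamma$ is Euler's constant and $\varphi$ is Euler's function.
\end{theorem}

If $N=1$ and $\cS$ is empty, this is the classical limit law of $\log|\zeta(1+it)|^2$.

By GRH we mean the Riemann Hypothesis for the automorphic $L$-functions of $\Sym^k f$ for all $k\ge0$.

\begin{theorem}\label{thm:GRH}
Suppose that $f$ corresponds to an elliptic curve over $\Q$. Then the series
$$
Y=\sum_p\ \sum_{\substack{m\ge1\\ \sin m\theta_p\ne0}}\frac{\Im (X_p^m)}{mp^m\sin m\theta_p}
$$
converges almost surely and $Y$ is regular. Under GRH, the sequence $\log L_k-(k+1)\beta_k$ is $o(\log k)$ and is distributed as $Y$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:size}}

\subsection{Preparation}

Let $d\mu=(2/\pi)\sin^2\theta\,d\theta$ be the Sato--Tate measure on $[0,\pi]$, and put
$$
\eps(x)=\frac{\log\log x}{\sqrt{\log x}},\qquad x\ge16 .
$$
The following is contained in~\cite[Theorems~1.1 and~1.3]{Th}.

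\begin{lemma}\label{lem:ST}
Uniformly over intervals $I\subseteq[0,\pi]$ and $x\ge16$ we have
$$
\#\{p\le x:\ \theta_p\in I\}=\mu(I)\pi(x)+O\left(\pi(x)\eps(x)\right).
$$
Under GRH the error term can be replaced by $O(x^{3/4})$.
\end{lemma}

\begin{lemma}\label{lem:sums}
Let $g$ be a function on $[0,\pi]$ of finite total variation $V(g)$. Uniformly for $16\le y\le x$ and $1\le s\le2$ we have
$$
\sum_{y<p\le x}\frac1{p^s}\left(g(\theta_p)-\int g\,d\mu\right)\ll V(g)\,\eps(y).
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ST} and Koksma's inequality,
$$
\sum_{p\le t}\left(g(\theta_p)-\int g\,d\mu\right)\ll V(g)\frac{t\,\eps(t)}{\log t}.
$$
It remains to sum by parts and use $\int_y^\infty\eps(t)(t\log t)^{-1}dt\ll\eps(y)$.
\end{proof}

We write
$$
U_k(\theta)=\sum_{j=0}^ke^{i(k-2j)\theta}=\frac{\sin (k+1)\theta}{\sin\theta},
$$
so that
\begin{equation}\label{eq:U}
|U_k(\theta)|\le\min\left\{k+1,\ |\sin\theta|^{-1}\right\}.
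\end{equation}
The functions $U_k$ are orthonormal with respect to $\mu$, and $V(U_k)\ll k^2$. Hence for $k\ge1$, by Lemma~\ref{lem:sums}, the series $\sum_pU_k(\theta_p)p^{-s}$ converges uniformly for $1\le s\le2$. Letting $s\to1$ in the Euler product, we obtain
\begin{equation}\label{eq:logL}
\log L_k=\sum_p\sum_{m\ge1}\frac{U_k(m\theta_p)}{mp^m}.
\end{equation}

\subsection{Arithmetic of Frobenius Angles}

\begin{lemma}\label{lem:angles}
There are positive integers $M$ and $B$, depending only on $f$, such that:
\begin{itemize}
\item[(i)] $z_p^M=1$ for all $p\in\cS$;
\item[(ii)] the numbers $\pi$ and $\theta_p$, $p\notin\cS$, are linearly independent over $\Q$;
\item[(iii)] if $m\ge1$ and $\sin m\theta_p\ne0$, then $|\sin m\theta_p|\ge p^{-Bm}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d$ be the degree of the coefficient field of $f$. The numbers $\alpha_p=p^{(\kappa-1)/2}z_p$ and $\overline\alpha_p$ are the roots of $T^2-a_pT+p^{\kappa-1}$. So they are algebraic integers in a field of degree at most $2d$. By Deligne's theorem for the conjugates of $f$, all their conjugates have modulus $p^{(\kappa-1)/2}$. Put $\xi_p=\alpha_p/\overline\alpha_p=z_p^2$.

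We have $p\in\cS$ if and only if $\xi_p$ is a root of unity. There are finitely many roots of unity of degree at most $2d$, which gives~(i).

Since $\alpha_p\overline\alpha_p=p^{\kappa-1}$, the number $\xi_p$ is a unit at every finite place not above $p$. All its conjugates have modulus $1$. Thus, by Kronecker's theorem, for $p\notin\cS$ there is a valuation $v_p$ of $\overline\Q$ above $p$ with $v_p(\xi_p)\ne0$. A finite relation $\sum_{p\notin\cS}m_p\theta_p\in\pi\Z$ with $m_p\in\Z$ gives $\prod\xi_p^{m_p}=1$. Applying $v_p$, we get $m_p=0$ for each $p$. This proves~(ii).

Finally, if $\sin m\theta_p\neq0$ then
\begin{equation}\label{eq:eta}
\alpha_p^m-\overline\alpha_p^m=2ip^{m(\kappa-1)/2}\sin m\theta_p
\end{equation}
is a nonzero algebraic integer whose conjugates have modulus at most $2p^{m(\kappa-1)/2}$. Taking the norm gives $|\sin m\theta_p|\ge(2p^{m(\kappa-1)/2})^{-2d}$. So~(iii) holds with $B=d(\kappa+1)$.
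\end{proof}

By part~(i), the supersingular angles lie in a finite set. Lemma~\ref{lem:sums}, applied to its indicator function, shows that
\begin{equation}\label{eq:S}
\sum_{p\in\cS,\ p>y}\frac1p\ll\eps(y).
\end{equation}

\subsection{Concluding the Proof}

We have $\sin m\theta_p=0$ exactly when $p\in\cS$ and $m=ln_p$ for some $l\ge 1$. In this case $U_k(m\theta_p)=(k+1)\sigma_p^{lk}$. By~\eqref{eq:S}, these terms of~\eqref{eq:logL} are absolutely summable, and by~\eqref{eq:beta} their sum is $(k+1)\beta_k$. Therefore
\begin{equation}\label{eq:Lambda}
\log L_k=(k+1)\beta_k+\Lambda_k,\qquad
\Lambda_k=\sum_p\ \sum_{\substack{m\ge1\\ \sin m\theta_p\ne0}}\frac{U_k(m\theta_p)}{mp^m}.
\end{equation}

We may assume that $k$ is large. Let $\delta=1/(4B)$, $y=k^\delta$ and $T=\exp(k^6)$. By~\eqref{eq:U} and Lemma~\ref{lem:angles}~(iii), in every term of $\Lambda_k$ we have
$$
|U_k(m\theta_p)|\le(k+1)^{1-\delta}p^{m/4}.
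$$
So the terms with $m\ge2$ contribute $O(k^{1-\delta})$, and those with $m=1$ and $p\le y$ contribute $O(k^{1-\delta}y^{1/4})=O(k^{1-3\delta/4})$.

For $m=1$ and $y<p\le T$ we apply Lemma~\ref{lem:sums} to the right-hand side $g$ of~\eqref{eq:U}. Since $\int g\,d\mu\le4/\pi$ and $V(g)\ll k$, these terms contribute
$$
O\left(\log\log T+k\eps(y)\right)=O(k\eps(k)).
$$
For $m=1$ and $p>T$ we apply Lemma~\ref{lem:sums} to $U_k$, and use~\eqref{eq:S} to remove any primes with $\sin\theta_p=0$. This gives $O(k^2\eps(T))=O(1)$. Hence $\Lambda_k\ll k\eps(k)$, as required.

\subsection{Proof of Corollary~\ref{cor:size}}

Suppose that $f$ has rational coefficients. Then $p\in\cS$ if and only if the rational number $4\cos^2\theta_p=a_p^2/p^{\kappa-1}$ belongs to $\{0,1,2,3,4\}$. As $\kappa-1$ is odd, there are three possibilities:
\begin{itemize}
\item $a_p=0$ and $\theta_p=\pi/2$;
\item $p=2$, $a_2^2=2^\kappa$ and $\theta_2\in\{\pi/4,3\pi/4\}$;
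\item $p=3$, $a_3^2=3^\kappa$ and $\theta_3\in\{\pi/6,5\pi/6\}$.
\end{itemize}
In each case $\sigma_p=-1$. So if $\cS$ is not empty, then $\beta_k>0$ for even $k$ and $\beta_k<0$ for odd $k$.

By a theorem of N.~D.~Elkies~\cite{El}, every elliptic curve over $\Q$ has infinitely many supersingular primes, and~(i) follows.

For $f=\Delta$ we have $\tau(2)=-24$ and $\tau(3)=252$, so $\cS=\{p:\tau(p)=0\}$. If $\cS$ is empty, then $\tau(p^j)=p^{11j/2}U_j(\theta_p)\ne0$ for all $p$ and $j$, and $\tau$ never vanishes by multiplicativity. Thus $\tau$ never vanishes if and only if $\beta_k=0$ for all $k$, which gives~(ii).

\section{Proof of Theorem~\ref{thm:ratio}}

\subsection{Background on Limiting Distributions}

For a sequence $x=(x_k)$ we write
$$
\|x\|_K=\Bigl(\frac1K\sum_{k\le K}|x_k|^2\Bigr)^{1/2}.
$$
The next statement is standard, and follows by testing against bounded Lipschitz functions.

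\begin{lemma}\label{lem:approx}
Suppose that for each $J$ the sequence $x^{(J)}$ is distributed as $Z_J$, that $Z_J\to Z$ in mean square, and that
$$
\lim_{J\to\infty}\limsup_{K\to\infty}\|x-x^{(J)}\|_K=0 .
$$
Then $x$ is distributed as $Z$.
\end{lemma}

\begin{lemma}\label{lem:Kron}
Let $y$ be fixed and let $G$ be a continuous real function on the torus with coordinates indexed by $p\le y$. Then the sequence $G((z_p^k)_{p\le y})$ is distributed as $G((X_p)_{p\le y})$.
\end{lemma}

\begin{proof}
On a residue class $k\equiv r\pmod M$, the coordinates with $p\in\cS$ are constant and equal to $z_p^r$. The other coordinates are jointly uniformly distributed on this class, by Lemma~\ref{lem:angles}~(ii) and the Kronecker--Weyl theorem.
\end{proof}

We also need a variant of Gallagher's mean value lemma~\cite{Ga}.

\begin{lemma}\label{lem:mean}
Let $\cP$ be a finite set of primes and let $x_k=\sum_{p\in\cP}c_pz_p^k$ with complex $c_p$. Then
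$$
\|x\|_K^2\ll\Bigl(\sum_{p\in\cP}|c_p|\Bigr)\max_I\sum_{p\in\cP,\ \theta_p\in I}|c_p|,
$$
where $I$ runs through the intervals of length $\pi/K$.
\end{lemma}

\begin{proof}
Divide $[0,\pi]$ into consecutive disjoint intervals $I_1,\ldots,I_K$ of length $\pi/K$, and let $A_\nu$ be the sum of $|c_p|$ over $\theta_p\in I_\nu$. For $|t|\le\pi$ the Fej\'er kernel satisfies
$$
\sum_{|k|\le2K}\left(1-\frac{|k|}{2K}\right)e^{ikt}\ll\frac K{1+K^2t^2}.
$$
Inserting these weights and expanding the square, we obtain
$$
\|x\|_K^2\ll\sum_{\nu,\nu'}\frac{A_\nu A_{\nu'}}{1+(\nu-\nu')^2}\ll\Bigl(\sum_\nu A_\nu\Bigr)\max_\nu A_\nu .\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:series}
For $p\notin\cS$ let
$$
h_p(\phi)=c_p\left(\sin(\phi+t_p)+u_p(\phi)\right)
$$
be real $2\pi$-periodic $C^2$ functions of mean zero, where $t_p\in\R$, $c_p>0$ and $\|u_p\|_{C^2}\to0$. Suppose that $\sum c_p^2<\infty$ and $\sum c_p=\infty$. Then $\sum_{p\notin\cS}h_p(\arg X_p)$ converges almost surely and in mean square. Its sum with any real function of $r$ is regular.
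\end{lemma}

\begin{proof}
The terms are independent, have mean zero and have summable variances, so the series converges.

For large $p$ the circle is a union of four arcs, on each of which either $|h_p'|\ge c_p/2$ or $|h_p''|\ge c_p/2$. By partial integration and van der Corput's lemma, the characteristic function of the term at $p$ is $O_p(|t|^{-1/2})$. Hence that of the sum decays faster than any power of $|t|$, and there is a smooth density.

The range of $h_p$ is an interval containing $0$, and for large $p$ it contains $[-c_p/2,c_p/2]$. So any given real number lies in the support of all sufficiently long partial sums. The remainders are independent of these sums and tend to $0$ in probability, so the support of the whole sum is $\R$. Both properties persist after adding an independent variable with finitely many values.
\end{proof}

\subsection{The Limit Law}

Since $U_k(\theta)-U_{k-2}(\theta)=2\cos k\theta$, we see from~\eqref{eq:logL} that for $k\ge3$,
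\begin{equation}\label{eq:ratio}
\log\frac{L_k}{L_{k-2}}=\sum_p\sum_{m\ge1}\frac{2\cos mk\theta_p}{mp^m}=-2\sum_p\log\left|1-z_p^k/p\right| .
\end{equation}
The assertions about $Z$, and convergence in mean square, follow from~\eqref{eq:S} and Lemma~\ref{lem:series} with $c_p=2/p$. By Lemma~\ref{lem:Kron}, the part $p\le y$ of~\eqref{eq:ratio} is distributed as the corresponding part of $Z$. It remains to estimate the rest.

Let $y\ge16$, $3\le k\le K$ and $T=\exp(K^6)$. The terms with $p>y$ and $m\ge2$ contribute $O(1/y)$. We have $\int\cos k\theta\,d\mu=0$, so by Lemma~\ref{lem:sums} the terms with $p>T$ and $m=1$ contribute $O(K\eps(T))=O(1/K)$. Thus
\begin{equation}\label{eq:split}
\log\frac{L_k}{L_{k-2}}=-2\sum_{p\le y}\log\left|1-\frac{z_p^k}p\right|+\sum_{y<p\le T}\frac{2\cos k\theta_p}p+O\left(\frac1y+\frac1K\right).
\end{equation}

Put $y_j=y^{2^j}$ and divide the second sum into $O(\log K)$ blocks $y_j<p\le\min\{y_{j+1},T\}$. In each block $\sum1/p\ll1$. By Lemma~\ref{lem:sums}, the primes of the block with $\theta_p$ in a given interval of length $\pi/K$ satisfy $\sum1/p\ll1/K+\eps(y_j)$. Lemma~\ref{lem:mean} and the triangle inequality now give
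$$
\Bigl\|\sum_{y<p\le T}\frac{z_p^k}p\Bigr\|_K\ll\sum_{j\ll\log K}\left(\frac1K+\eps(y_j)\right)^{1/2}\ll\frac{\log K}{K^{1/2}}+\frac1{(\log y)^{1/5}} .
$$
We let $K\to\infty$, then $y\to\infty$, and apply Lemma~\ref{lem:approx}.

\subsection{Large Values}

We combine the box principle with positivity, as is usual for results of this type; compare~\cite{So}.

Let $y=\log K$ and $Q=\lceil\log\log K\rceil$. Divide the torus indexed by $p\le y$ into boxes whose sides are arcs of length $2\pi/Q$. There are at most $Q^{\pi(y)}=K^{o(1)}$ boxes. So for large $K$ there is a set $\cH$ of $H\ge K^{1/2}$ multiples of $3$ in $[1,K]$ such that the points $(z_p^h)_{p\le y}$, $h\in\cH$, lie in one box.

Let $k=|h-h'|$ for distinct $h,h'\in\cH$. Then $3\le k\le K$, and $|z_p^k-1|\le2\pi/Q$ for $p\le y$. Hence the first term on the right of~\eqref{eq:split} equals
$$
-2\sum_{p\le y}\log(1-1/p)+O\left(Q^{-1}\log\log y\right),
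$$
and this error term is $o(1)$. For every real $\theta$ we have
$$
\sum_{h\ne h'}\cos(h-h')\theta=\Bigl|\sum_{h\in\cH}e^{ih\theta}\Bigr|^2-H\ge-H .
$$
So the average of the second term over the pairs $h\ne h'$ is at least $-2(H-1)^{-1}\sum_{p\le T}1/p=o(1)$. We choose a pair for which this term is at least its average, and~\eqref{eq:large} follows from Mertens' formula.

\section{Proof of Theorem~\ref{thm:GRH}}

\subsection{Preparation}

Now $\kappa=2$ and $a_p\in\Z$. We put
$$
D_p=4p-a_p^2=4p\sin^2\theta_p\ge1\qquad\text{and}\qquad c_p=\frac1{p\sin\theta_p}=\frac2{\sqrt{pD_p}} .
$$
The square of~\eqref{eq:eta} is a rational integer, so $|\sin m\theta_p|\ge p^{-m/2}/2$ whenever $\sin m\theta_p\ne0$. If $\sin2\theta_p\ne0$, then both $\sin\theta_p$ and $|\cos\theta_p|$ are at least $p^{-1/2}/2$, and one of them is at least $2^{-1/2}$. Hence $|\sin2\theta_p|\ge(2p)^{-1/2}$. Consequently
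\begin{equation}\label{eq:higher}
\sum_{\substack{m\ge2\\ \sin m\theta_p\ne0}}\frac{m}{p^m|\sin m\theta_p|}\ll p^{-3/2}.
\end{equation}

If $\sin\theta_p\ge p^{-1/4}$, then $c_p^2\le p^{-3/2}$. For the other primes we use $c_p^2\le4/p$. By Lemma~\ref{lem:ST} there are $O(\pi(x)\eps(x))$ of them in $[x,2x]$, so their reciprocals have a finite sum. Thus $\sum c_p^2<\infty$. Since $c_p\ge1/p$, the bounds~\eqref{eq:S} and~\eqref{eq:higher} show that Lemma~\ref{lem:series} applies to $Y$, with $\|u_p\|_{C^2}\ll p^{-1/2}$. This proves the unconditional part of the theorem.

From now on we assume GRH. Fix a smooth function $\psi\ge0$, supported in $[1/2,2]$, with $\sum_{j\in\Z}\psi(u/2^j)=1$ for $u>0$. Let
$$
S_x(k)=\sum_p\psi(p/x)\frac{U_k(\theta_p)}p=\Im\sum_p\psi(p/x)\,c_pz_p^{k+1}.
$$
By partial summation, the part $m=1$ of the series $\Lambda_k$ in~\eqref{eq:Lambda} equals $\sum_{j\ge0}S_{2^j}(k)$.

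\subsection{Smooth Sums over Primes}

In the next estimate we cannot afford to lose a factor of $\log x$, which is the reason for the smooth weights.

\begin{lemma}\label{lem:explicit}
Let $w$ be a smooth function supported in $[1/4,4]$ with $\|w\|_{C^2}\ll1$. For $k\ge1$ and $x\ge8$ we have
$$
\sum_pw(p/x)U_k(\theta_p)\log p\ll x^{1/2}k\log 2k .
$$
\end{lemma}

\begin{proof}
By~\cite{NT}, $\Sym^kf$ is cuspidal on $\mathrm{GL}_{k+1}$, so its $L$-function is entire. The logarithm of its analytic conductor is $O(k\log2k)$; see~\cite[Section~6]{Th}. By~\cite[Proposition~5.7]{IK}, it has $O(k\log(k(|t|+3)))$ nontrivial zeros with ordinate in $[t,t+1]$.

We add to our sum the terms at higher prime powers and at powers of primes dividing $N$, which changes it by $O(kx^{1/2})$. By the explicit formula~\cite[Section~5.5]{IK}, the completed sum equals $-\sum_\rho\widetilde w(\rho)x^\rho$, where $\widetilde w$ is the Mellin transform of $w$ and $\rho$ runs through all zeros. The trivial zeros attached to each of the $k+1$ gamma factors contribute a geometric series of size $O(x^{1/2})$. For the others we use GRH and the bound $\widetilde w(1/2+it)\ll(1+|t|)^{-2}$.
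\end{proof}

Taking $w(u)=\psi(u)\log x/(u\log xu)$, we obtain
\begin{equation}\label{eq:far}
S_x(k)\ll\frac{k\log2k}{x^{1/2}\log x}\ll\frac k{x^{1/2}},\qquad x\ge8k^2 .
\end{equation}

\subsection{Primes near the Ends of the Hasse Interval}

For $x\ge16$ and $v=1,2,4,\ldots$ we define
$$
\cP(x,v)=\left\{p\in[x/2,2x]:\ v^2\le D_p<4v^2\right\},\qquad n(x,v)=\#\cP(x,v).
$$
This set is empty unless $v^2\le8x$. For its elements,
\begin{equation}\label{eq:sizes}
\sin\theta_p\asymp vx^{-1/2}\qquad\text{and}\qquad c_p\asymp v^{-1}x^{-1/2}.
\end{equation}
Let $b(x,v)$ be the largest number of $p\in\cP(x,v)$ whose angles lie in an interval of length $\pi/K$. Part~(i) below is close to the bound of~\cite{DGMPT} for the number of extremal primes.

\begin{lemma}\label{lem:ends}
We have:
\begin{itemize}
\item[(i)] $n(x,v)\ll v^3x^{-1/2}(\log x)^{-1}+x^{1/2}$;
\item[(ii)] $n(x,v)=o(x^{1/2})$ as $x\to\infty$, for every fixed $v$;
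\item[(iii)] $b(x,v)\ll\min\{v^2+vx/K,\ x^{3/4}+x/K\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $H=\lfloor x^{1/2}/(5v)\rfloor$. If $H=0$, the claim follows from $\pi(2x)\ll x/\log x$. Otherwise we put
$$
C=\sum_{j=0}^H(2j+1)^2\asymp H^3,\qquad W(\theta)=\Bigl(\frac1C\sum_{j=0}^H(2j+1)U_{2j}(\theta)\Bigr)^2 .
$$
By the Clebsch--Gordan formula, $W=\sum_{k=0}^{4H}w_kU_k$ with all $w_k\ge0$. Orthonormality and evaluation at $\theta=0$ give
$$
w_0=1/C\qquad\text{and}\qquad\sum_k(k+1)w_k=1 .
$$

For $p\in\cP(x,v)$, the distance from $\theta_p$ to $\pi\Z$ is at most
$$
\frac\pi2\sin\theta_p\le\frac{\pi v}{\sqrt{2x}}\le\frac\pi{6H}.
$$
So $U_{2j}(\theta_p)=\sum_{|l|\le j}\cos2l\theta_p\ge(2j+1)/2$ for $j\le H$, and $W(\theta_p)\ge1/4$. Fix a weight $w\ge0$ as in Lemma~\ref{lem:explicit} which equals $1$ on $[1/2,2]$. That lemma for $k\ge 1$ and Chebyshev's bound for $k=0$ give
$$
n(x,v)\log x\ll\sum_pw(p/x)W(\theta_p)\log p\ll xH^{-3}+x^{1/2}\log8H,
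$$
and~(i) follows.

(ii) It is enough to show that for fixed $D\ge1$, the integers $a$ for which $(a^2+D)/4$ is prime have density zero. For each prime $\ell\equiv1\pmod{4D}$ the congruence $a^2+D\equiv0\pmod\ell$ is solvable. So, with finitely many exceptions, these integers avoid a residue class modulo $\ell$. The sum of $1/\ell$ diverges, and the claim follows from the Chinese remainder theorem.

(iii) The second bound follows from Lemma~\ref{lem:ST}. For the first, note that $a_p=D_p^{1/2}\cot\theta_p$. Suppose that $p,p'\in\cP(x,v)$ satisfy $D_p=D_{p'}$ and $|\theta_p-\theta_{p'}|\le\pi/K$. Then, by~\eqref{eq:sizes},
$$
|a_p-a_{p'}|=D_p^{1/2}\,\frac{|\sin(\theta_p-\theta_{p'})|}{\sin\theta_p\sin\theta_{p'}}\ll\frac x{vK}.
$$
The pair $(a_p,D_p)$ determines $p$. So each of the at most $4v^2$ values of $D_p$ accounts for $O(1+x/(vK))$ primes.
\end{proof}

\subsection{Concluding the Proof}

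Let $S_{x,v}(k)$ be the part of $S_x(k)$ with $p\in\cP(x,v)$. By~\eqref{eq:sizes} and Lemma~\ref{lem:ends}~(i),
\begin{equation}\label{eq:sup}
S_{x,v}(k)\ll\frac{n(x,v)}{vx^{1/2}}\ll\frac{v^2}{x\log x}+\frac1v .
\end{equation}
We sum this over $v\ge v_0$, and use Lemma~\ref{lem:ends}~(ii) for $v<v_0$. As $v_0$ is arbitrary, we see that $\sup_k|S_x(k)|\to0$ as $x\to\infty$. Hence the $O(\log k)$ values $x=2^j<8k^2$ contribute $o(\log k)$ to $\Lambda_k$. By~\eqref{eq:higher} and~\eqref{eq:far}, everything else contributes $O(1)$. Thus $\Lambda_k=o(\log k)$.

For the limit law we claim that
\begin{equation}\label{eq:claim}
\lim_{J\to\infty}\ \sup_{K\ge1}\ \sum_{j>J}\|S_{2^j}\|_K=0 .
\end{equation}
Let $A\ge8$ be a parameter. By~\eqref{eq:far}, the values $x=2^j>AK^2$ contribute $O(A^{-1/2})$.

Now let $x\le AK^2$, so that $x/K\le(Ax)^{1/2}$. Lemma~\ref{lem:mean} and~\eqref{eq:sizes} give
$$
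\|S_{x,v}\|_K^2\ll\frac{n(x,v)\,b(x,v)}{v^2x}.
$$
We distinguish three ranges of $v$.
\begin{itemize}
\item If $v\ge x^{5/12}$, we use $n(x,v)\ll x$ and $b(x,v)\ll A^{1/2}x^{3/4}$. This gives $\|S_{x,v}\|_K\ll A^{1/4}x^{-1/24}$.
\item If $x^{1/3}\le v<x^{5/12}$, then~\eqref{eq:sup} gives $\|S_{x,v}\|_K\ll x^{-1/6}$.
\item If $v<x^{1/3}$, then $\eta(x,v)=n(x,v)x^{-1/2}$ is uniformly bounded, by Lemma~\ref{lem:ends}~(i). Using $b(x,v)\ll v^2+vx/K$, we get
$$
\|S_{x,v}\|_K\ll x^{-1/4}+\left(\frac{\eta(x,v)}v\right)^{1/2}\left(\frac x{K^2}\right)^{1/4}.
$$
\end{itemize}

Recall that $v$ runs through powers of $2$. By Lemma~\ref{lem:ends}~(ii) and dominated convergence,
$$
\omega(J)=\sup_{x>2^J}\ \sum_{v<x^{1/3}}\left(\frac{\eta(x,v)}v\right)^{1/2}\to0\qquad\text{as }J\to\infty .
$$
The sum of $(x/K^2)^{1/4}$ over $x=2^j\le AK^2$ is $O(A^{1/4})$. Therefore, uniformly in $K$ and $A$,
$$
\sum_{j>J}\|S_{2^j}\|_K\ll A^{-1/2}+A^{1/4}\Bigl(\omega(J)+\sum_{j>J}j2^{-j/24}\Bigr).
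$$
Letting $J\to\infty$ and then $A\to\infty$, we obtain~\eqref{eq:claim}.

Finally, we put
$$
\Lambda_k^{(J)}=\sum_{j=0}^JS_{2^j}(k)+\sum_{p\le2^J}\ \sum_{\substack{m\ge2\\ \sin m\theta_p\ne0}}\frac{\Im (z_p^{m(k+1)})}{mp^m\sin m\theta_p}.
$$
By~\eqref{eq:higher}, this is a continuous function of the finitely many numbers $z_p^{k+1}$, $p\le2^{J+1}$. By Lemma~\ref{lem:Kron}, it is distributed as the variable $Y_J$ obtained on replacing $z_p^{k+1}$ with $X_p$. We have $Y_J\to Y$ in mean square, by~\eqref{eq:S}, \eqref{eq:higher} and the convergence of $\sum c_p^2$. By~\eqref{eq:higher} and~\eqref{eq:claim}, we also have $\sup_K\|\Lambda-\Lambda^{(J)}\|_K\to0$. Lemma~\ref{lem:approx} now shows that $\Lambda_k$ is distributed as $Y$.

\section{Comments}

\subsection{The hypotheses of Theorem~\ref{thm:GRH}}\label{sec:limits}

We have not been able to remove GRH. A prime with $\theta_p\le1/k$ contributes about $k/p$ to $\log L_k$. For an elliptic curve such a prime satisfies $p\gg k^2$. However, Lemma~\ref{lem:sums} bounds the sum of the reciprocals of such primes up to $\exp(k^6)$ only by $O(\eps(k))$. This is also the source of the error term in Theorem~\ref{thm:size}. In Theorem~\ref{thm:ratio} the difficulty disappears because $U_k-U_{k-2}$ is bounded.

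For forms of higher weight there is a second obstacle. Even under GRH, we do not know that the series $\sum(p\sin\theta_p)^{-2}$ converges for $f=\Delta$.

\subsection{Further questions}

The mean of $1/\sin\theta$ with respect to $\mu$ is $4/\pi$, so one expects that
$$
\sum_{p\le y}\frac1{p\sin\theta_p}=\frac4\pi\log\log y+O(1).
$$
For an elliptic curve, this and~\eqref{eq:far} would replace $o(\log k)$ in Theorem~\ref{thm:GRH} with $O(\log\log k)$. Lemma~\ref{lem:ends} is not strong enough to prove such a formula, because of the primes for which $4p-a_p^2$ is very small.

It would also be interesting to have a good rate of convergence in Theorems~\ref{thm:ratio} and~\ref{thm:GRH}. With our approach this calls for lower bounds for linear forms in many angles $\theta_p$, where the corresponding algebraic numbers may generate a field of exponentially large degree.

\end{document}
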